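# A short proof of sharp logarithmic stability for the local weighted Radon transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson and Boman proved logarithmic stability for the local Radon transform in the plane, for weights that satisfy Gindikin's differential equation with analytic or Gevrey coefficients. We give a short, self-contained proof based on one linear ordinary differential equation and the maximum modulus principle. It also gives a stronger theorem: the coefficients need only be $C^1$, the estimate holds in the supremum norm, and all $\log\log$ losses disappear. The resulting rate is optimal.

## 1. The theorem

For functions $f(x,y)$ and $m(x,\xi,\eta)$, put
$$
u(x,\xi,\eta)=f(x,\xi x+\eta)\,m(x,\xi,\eta),\qquad 
R_mf(\xi,\eta)=\int_{\mathbb R}u(x,\xi,\eta)\,dx .
$$
We assume that the weight $m\in C^1(\mathbb R^3)$ satisfies Gindikin's equation [8]
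$$
\partial_\xi m-x\,\partial_\eta m=\big(x\,a(\xi,\eta)+b(\xi,\eta)\big)\,m,
\qquad a,b\in C^1(\mathbb R^2). \tag{1}
$$
The ordinary Radon transform is the case $m=1$, $a=b=0$. We also assume that, for some $0<\alpha\le1$ and $M>0$,
$$
\operatorname{supp}f\subset\{y\ge x^2\},\qquad |f(p)-f(q)|\le M|p-q|^\alpha\quad(p,q\in\mathbb R^2). \tag{2}
$$
For $0<\varepsilon,\gamma\le 1$, the data are given on
$$
D=\{(\xi,\eta):|\xi|\le\varepsilon,\ \eta\le\gamma\}.
$$
Lines with $\eta<-\xi^2/4$ miss the support of $f$, so only a bounded part of $D$ matters.

**Theorem.** *Assume (1) and (2), and let $H=\|R_mf\|_{L^1(D)}<M$. Then*
$$
\sup_{x\in\mathbb R,\ (\xi,\eta)\in D}\big|f(x,\xi x+\eta)\,m(x,\xi,\eta)\big|
\le CM\left(\frac{\log(2/\varepsilon)}{\log(M/H)}\right)^{\alpha}, \tag{3}
$$
*where $C$ depends only on $m,a,b$. If $H=0$, the left side is zero.*

### Previous results

Local injectivity is due to Strichartz [11] for $m=1$, and to Boman [3] for smooth positive weights satisfying (1). It fails for general smooth positive weights [4]. For $m=1$, Caro, Dos Santos Ferreira and Ruiz [5] proved a logarithmic $L^p$ estimate, in every dimension, by analytic microlocal methods.

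For the weights (1), the best estimates I know are those of Andersson and Boman [2]. All comparisons and statement numbers below refer to the arXiv version of their paper.

They use a data norm $\|R_mf\|_{\varepsilon,\gamma}$ that dominates both $H$ and the $L^1$ norm of $R_mf$ on the top edge of $D$. They estimate the function $u(x,0,\gamma)=f(x,\gamma)m(x,0,\gamma)$, and also a mean $\mathcal M(x)$ of $u(x,\xi,\gamma)$ over $|\xi|\le\varepsilon$. With $L=\log(1/\|R_mf\|_{\varepsilon,\gamma})$, their main results, (1.5)–(1.8) in [2], give these rates for small data:

| | $a,b$ analytic | $a,b$ Gevrey |
|---|---|---|
| $L^2$ norm of $\mathcal M$ | $L^{-\alpha}$ | $(\log L)^{\alpha}L^{-\alpha}$ |
| $L^2$ norm of $u(\cdot,0,\gamma)$ | $(\log L)^{\alpha}L^{-\alpha}$ | $(\log L)^{2\alpha}L^{-\alpha}$ |

In the first row, the dependence on $\varepsilon$ is a factor $\log^\alpha(C/\varepsilon)$. For $\alpha>1/2$ and analytic $a,b$, they also obtain supremum bounds of order $L^{-\beta}$ for every $\beta<\alpha-1/2$.

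### What is new

The theorem gives the rate $L^{-\alpha}$ in all these cases. It does so in the supremum norm, for every $\alpha\in(0,1]$, for $C^1$ coefficients, and with only the $L^1$ norm of the data. Section 3 deduces the statements of [2], and Section 4 shows that (3) is optimal in both $H$ and $\varepsilon$.

The main point is the simpler proof. In [2], the $k$-th moment $\int x^ku\,dx$ is estimated by iterating two non-commuting operators $k$ times. Derivatives of all orders then fall on the coefficients and on a cutoff function. Controlling them takes a calculus of Volterra operators, together with special cutoff sequences or Gevrey classes. Legendre expansions and Jackson's theorem are then used to recover the function from its moments.

We use instead the generating function of the moments, $\int u\,(1-tx)^{-1}dx$. For real $t$, it satisfies a first-order linear ODE along a segment in $D$. Only one derivative is ever taken, and none of that machinery is needed.

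Some ingredients are known. Identity (5) below underlies [2, 3, 11], and averaging over nearby lines is taken from [2]. Formula (6) is a weighted form of the Gelfand–Graev formula, also called differentiated backprojection [7, 9]. Lemma 2 is a supremum-norm version of logarithmic stability for the truncated Hilbert transform; see [1, 10] for $L^2$ versions and [6] for the connection with moments. We prove everything that we use.

## 2. Proof of the theorem

Throughout this section, $C$ denotes constants depending only on $m,a,b$. Dividing $f$ by $M$, we may assume $M=1$. Write $g=R_mf$.

If $(\xi,\eta)\in D$ and $u(x,\xi,\eta)\neq0$, then $x^2\le\xi x+\eta$. Hence $|x|<2$ and $\eta\ge-1/4$. Since $f(0,0)=0$ and $m\in C^1$, it follows from (2) that
$$
|u(P)|\le C,\qquad |u(P)-u(P')|\le C|P-P'|^\alpha\qquad (P,P'\in\mathbb R\times D). \tag{4}
$$

### The data control the generating function

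**Lemma 1.** *Let $\varphi\in C^1(\mathbb R^2)$ be supported in $Q=[-\varepsilon,\varepsilon/2]\times[-1,\gamma]$, and put*
$$h(x)=\iint u(x,\xi,\eta)\,\varphi(\xi,\eta)\,d\xi\,d\eta .$$
*Then*
$$
\left|\int_{-2}^2\frac{h(x)}{1-tx}\,dx\right|\le C\,\|\varphi\|_{C^1}\,H\qquad\text{for }0\le t\le\varepsilon/4 .
$$

*Proof.* We may assume that $\partial_yf$ is continuous. Indeed, mollifying in $y$ with a kernel supported in $[0,\delta]$ preserves (2), and both sides of the inequality converge as $\delta\to0$.

The operator $\partial_\xi-x\partial_\eta$ annihilates $f(x,\xi x+\eta)$. So (1) gives
$$
(\partial_\xi-b)u=x\,(\partial_\eta+a)u, \tag{5}
$$
and therefore
$$
(\partial_\eta-t\partial_\xi+a+tb)\,u=(1-tx)(\partial_\eta+a)u .
$$
Divide by $1-tx$ and integrate over $|x|\le2$. On $D$ we obtain
$$
(\partial_\eta-t\partial_\xi+a+tb)F=\partial_\eta g+ag,
\qquad\text{where}\quad F(\xi,\eta)=\int_{-2}^2\frac{u(x,\xi,\eta)}{1-tx}\,dx .
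$$

For $p=(\xi,\eta)\in Q$, this is an ODE along the segment
$$p_s=(\xi+ts,\ \eta-s),\qquad 0\le s\le2 .$$
The segment lies in $D$, and $F(p_2)=0$ because $\eta-2\le-1$. With the integrating factor
$$
E_s(p)=\exp\Big(-\int_0^s(a+tb)(p_\sigma)\,d\sigma\Big),
$$
the equation reads $\frac{d}{ds}\big[E_s(p)F(p_s)\big]=-E_s(p)\,(\partial_\eta g+ag)(p_s)$. Hence
$$
F(p)=\int_0^2E_s(p)\,(\partial_\eta g+ag)(p_s)\,ds . \tag{6}
$$

Multiply by $\varphi(p)$, integrate over $Q$, and integrate by parts in $\eta$:
$$
\int_{-2}^2\frac{h(x)}{1-tx}\,dx
=\int_0^2\!\!\int_Q g(p_s)\,\big[a(p_s)E_s\varphi-\partial_\eta(E_s\varphi)\big]\,dp\,ds .
$$
Since $a,b\in C^1$, the bracket is bounded by $C\|\varphi\|_{C^1}$. For each $s$, the map $p\mapsto p_s$ is a translation taking $Q$ into $D$, so $\int_Q|g(p_s)|\,dp\le H$. ∎

### The generating function controls the function

**Lemma 2.** *Let $0<r\le1/48$ and let $n\ge1$ be an integer. Suppose that $h:\mathbb R\to\mathbb C$ is supported in $[-2,2]$, that $|h(x)-h(x')|\le B|x-x'|^\alpha$, and that*
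$$
\Phi(t)=\int_{-2}^2\frac{h(x)}{1-tx}\,dx\quad\text{satisfies}\quad|\Phi(t)|\le Br^n\quad\text{for }0\le t\le r .
$$
*Then $\sup|h|\le CBn^{-\alpha}$, with an absolute constant $C$.*

*Proof.* We may take $B=1$. Then $|h|\le2$, the function $\Phi$ is holomorphic for $|t|<1/2$, and $|\Phi(t)|\le16$ for $|t|\le1/4$.

*Step 1: $\Phi$ is small on a fixed circle.* The map
$$\tau(w)=\frac r4\Big(w+2+\frac1w\Big)$$
sends the unit circle onto $[0,r]$. On the annulus $1\le|w|\le1/(4r)$ it satisfies $|\tau(w)|\le r|w|\le1/4$. Thus
$$
|w^{-n}\Phi(\tau(w))|\le16\,(4r)^n
$$
on both boundary circles. By the maximum modulus principle, this holds throughout the annulus.

Let $|t|=1/64$. The two roots of $\tau(w)=t$ have product $1$, so one of them has $|w|\ge1$. For this root, $r|w|\le4|t|+3r\le1/8$. It therefore lies in the annulus, and
$$
|\Phi(t)|\le16\,(4r|w|)^n\le16\cdot2^{-n}.
$$

*Step 2: $h$ is small.* The Taylor coefficients of $\Phi$ are the moments $\mu_k=\int x^kh\,dx$. Cauchy's inequalities give $|\mu_k|\le16\cdot2^{-n}64^k$. Hence the Fourier transform $\hat h(\omega)=\int e^{-i\omega x}h(x)\,dx$ satisfies
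$$
|\hat h(\omega)|\le\sum_{k\ge0}\frac{|\mu_k|\,|\omega|^k}{k!}\le16\cdot2^{-n}e^{64|\omega|}.
$$

Fix a Schwartz function $K$ with $\int K=1$ and $\operatorname{supp}\hat K\subset[-\frac1{128},\frac1{128}]$, and put $K_n(x)=nK(nx)$. Fourier inversion gives
$$
|h*K_n|\le Cn\,2^{-n}e^{n/2}\le C/n,
$$
because $\sqrt e<2$. The Hölder condition gives
$$
|h-h*K_n|\le n^{-\alpha}\int(1+|x|)\,|K(x)|\,dx .
$$
Adding the two bounds proves the lemma. ∎

### Conclusion

Fix $(\xi_0,\eta_0)\in D$. We may assume $\eta_0\ge-1/4$, since otherwise $u(\cdot,\xi_0,\eta_0)=0$. We may also assume $\xi_0\le0$: the reflection $(x,\xi)\mapsto(-x,-\xi)$ preserves the hypotheses, with $a,b$ replaced by $a(-\xi,\eta)$ and $-b(-\xi,\eta)$.

Put $r=\varepsilon/48$. Suppose that $H\le r^{4n}$ for an integer $n\ge1$, and put $\rho=r^n$. By rescaling a fixed bump function, choose $\varphi\ge0$ with
$$
\iint\varphi=1,\qquad \|\varphi\|_{C^1}\le C\rho^{-3},\qquad
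\operatorname{supp}\varphi\subset[\xi_0,\xi_0+\rho]\times[\eta_0-\rho,\eta_0]\subset Q .
$$
Let $h$ be the corresponding average of $u$, as in Lemma 1. It is supported in $[-2,2]$. By (4), it has Hölder constant at most $C$, and
$$|u(x,\xi_0,\eta_0)-h(x)|\le C\rho^\alpha\le Cn^{-\alpha}.$$

Lemma 1 gives $|\Phi(t)|\le C\rho^{-3}H\le Cr^n$ for $0\le t\le r$. Lemma 2 then gives $|h|\le Cn^{-\alpha}$. We have proved that
$$
H\le r^{4n}\quad\Longrightarrow\quad\sup_{\mathbb R\times D}|u|\le Cn^{-\alpha}. \tag{7}
$$

If $H=0$, let $n\to\infty$. Otherwise put
$$\nu=\frac{\log(1/H)}{4\log(1/r)} .$$
Then $\sup|u|\le C\nu^{-\alpha}$. For $\nu\ge1$ this follows from (7) with $n=\lfloor\nu\rfloor$, and for $\nu<1$ it follows from (4). Since $\log(1/r)\le6\log(2/\varepsilon)$, we obtain (3). ∎

## 3. The estimates of Andersson and Boman

The norm $\|R_mf\|_{\varepsilon,\gamma}$ of [2, Remark 3.4] dominates the $L^1$ norm over
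$$[-\varepsilon,\varepsilon]\times[-\max(\gamma,\varepsilon^2/4),\ \gamma].$$
The data vanish on the rest of $D$, so $H\le C\|R_mf\|_{\varepsilon,\gamma}$.

The mean $\mathcal M=\mathcal M_{\varepsilon,\gamma}[fm_\gamma]$ of [2, Section 2] is defined using an even probability density $\phi$ on $[-1,1]$. After the substitution $y=\xi x+\gamma$, its definition reads
$$
\mathcal M(x)=\int_{-\varepsilon}^{\varepsilon}u(x,\xi,\gamma)\,\frac1\varepsilon\,\phi\Big(\frac\xi\varepsilon\Big)\,d\xi\quad(x\ne0),
\qquad \mathcal M(0)=u(0,0,\gamma).
$$
Let $v$ be either $\mathcal M$ or $u(\cdot,0,\gamma)$. Then $v$ is supported in $[-2,2]$, and $|v|$ is bounded by the left side of (3). So for small data, uniformly in $\phi$,
$$
\|v\|_{L^2}\le2\sup|v|\le CM\left(\frac{\log(2/\varepsilon)}{\log\big(M/\|R_mf\|_{\varepsilon,\gamma}\big)}\right)^\alpha .
$$
Analytic and Gevrey functions are $C^1$. This inequality therefore contains estimates (1.5)–(1.8) of [2], as well as its Theorems 3.6, 3.7, 3.8, 4.10 and 4.11 and Corollary 3.9, including their dependence on $\varepsilon$.

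**Remark.** Andersson and Boman note that the Hölder condition is needed only along lines of slope at most $\varepsilon$ in absolute value. The same is true of (3). That weaker hypothesis still bounds $u$ and its Hölder constant in $x$. Joining two points by segments of slopes $\pm\varepsilon/2$ shows that $f$ has Hölder constant $CM\varepsilon^{-\alpha}$ in the plane. The only change in the proof is that the error $C\rho^\alpha$ becomes $C(\rho/\varepsilon)^\alpha$, which is still at most $Cn^{-\alpha}$.

## 4. Optimality

This section is not needed for the proof. It refines the oscillating example of [2, Section 1.1], which rules out Hölder stability.

**Proposition.** *Let $m=1$ and $0<\alpha,\gamma\le1$. There are $c>0$ and functions $f_n$, $n\ge1$, satisfying (2) with $M=1$, such that for all $0<\varepsilon\le1$,*
$$
\|R_1f_n\|_{L^1(D)}\le(\varepsilon/2)^n,\qquad \|f_n(\cdot,\gamma)\|_{L^2}\ge c\,n^{-\alpha}.
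$$

For these functions, $1/n\ge\log(2/\varepsilon)/\log(1/H)$. So for fixed $\gamma$, the right side of (3) is optimal up to a constant, even as a bound for $\|f(\cdot,\gamma)\|_{L^2}$.

*Proof.* Define $h_n$ to vanish outside $[-1,1]$, with
$$h_n(\cos\theta)=\sin^2\theta\,\sin\big((n+3)\theta\big),\qquad 0\le\theta\le\pi .$$
Then $|h_n|\le1$, and $h_n$ has Lipschitz constant at most $n+5$. The positive numbers
$$\|h_n\|_{L^2}^2=\int_0^\pi\sin^5\theta\,\sin^2\big((n+3)\theta\big)\,d\theta$$
have a positive limit, so they are bounded below. For $0\le k<n$ we have $\int x^kh_n\,dx=0$, because $\cos^k\theta\,\sin^3\theta$ is a sine polynomial of degree less than $n+3$.

Let $\chi_n$ be the indicator function of $[3\gamma/4,5\gamma/4]$ convolved with $n$ copies of a standard mollifier of radius $\gamma/(4n)$. This is the usual Ehrenpreis cutoff. It is supported in $[\gamma/2,3\gamma/2]$, and $\chi_n(\gamma)=1$. Placing each derivative on a different mollifier gives
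$$|\chi_n^{(k)}|\le(An)^k\qquad(0\le k\le n),$$
where $A$ depends only on $\gamma$.

Put $\ell=\min\{\gamma/5,\ 1/(2eA)\}$ and
$$f_n(x,y)=c_0\,n^{-\alpha}\,h_n(x/\ell)\,\chi_n(y).$$
This function is supported in $\{y\ge x^2\}$. It is bounded by $c_0n^{-\alpha}$ and has Lipschitz constant $O(c_0n^{1-\alpha})$. So (2) holds with $M=1$ for a small $c_0\in(0,1]$ independent of $n$. The lower bound for $\|f_n(\cdot,\gamma)\|_{L^2}$ follows from that for $h_n$.

Expand $\chi_n(\eta+\xi x)$ in powers of $x$ by Taylor's formula. The terms of degree less than $n$ integrate to zero against $h_n(x/\ell)$. Hence, for $|\xi|\le\varepsilon$,
$$
|R_1f_n(\xi,\eta)|\le2\ell\,\frac{(An\ell\varepsilon)^n}{n!}\le2\ell\,(eA\ell\varepsilon)^n\le\frac25\Big(\frac\varepsilon2\Big)^n .
$$
Since $D\cap\{\eta\ge-1/4\}$ has area at most $5/2$, the proposition follows. ∎
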